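\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}

\title{$\QQ$-Fano threefolds and the equation $uv=g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heuberger constructed families of $\QQ$-Fano threefolds of codimension at least $20$ for 54 mutation classes of rigid maximally mutable Laurent polynomials. We give a uniform proof of her theorem that can be checked by hand. Each class is realised by a hypersurface $uv=g$ in a toric fourfold. Its singularities are read from $g$ and a Newton polytope, and its quantum period is identified with the classical period by the binomial theorem. The periods agree to all orders, including for the two classes previously realised by Pfaffians.
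\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of Heuberger \cite[Theorem 1.2]{H}, which attaches a family of $\QQ$-factorial terminal Fano ($\QQ$-Fano) threefolds to each of 54 Laurent polynomials. Our starting point is that, after at most two mutations, each of these polynomials is a sum of at most six terms of the form $(\text{monomial})\cdot(1+t)^d$. We call such a sum a \emph{comb}. The toric variety of a comb has a single equation $uv=\text{monomial}$, and for the combs we choose it is enough to deform the right-hand side. This has three consequences:
\begin{itemize}
\item one construction covers all 54 classes, with no Pfaffians and no case distinction by shape;
\item the singularities are found from a triangulated polygon, without examining the singular locus of the ambient space;
\item one computation proves all 54 period identities, to all orders.
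\end{itemize}

\subsection*{Outline}

For a Laurent polynomial $f$, let $X_f$ be the toric variety of the spanning fan of its Newton polytope. The \emph{classical period} of $f$ is $\sum_k \operatorname{ct}(f^k)\tau^k$, where $\operatorname{ct}$ denotes the constant term. Mirror symmetry predicts that a rigid maximally mutable $f$ in three variables corresponds to a $\QQ$-Fano threefold whose regularised quantum period is this series; see \cite{CHK}.

Heuberger considers such polynomials on canonical polytopes whose Hilbert series has predicted codimension at least $20$ in the Graded Ring Database (GRDB). Once the cases of higher Fano index are set aside, 54 period sequences remain. Her table \emph{Systematic constructions of high codimension examples} gives a polynomial for each of them. We keep its numbering.

\begin{thm}\label{main}
Let $f$ be one of these 54 polynomials. Tables 1 and 2 define a hypersurface $X=\{uv=g\}$ in a projective toric fourfold with the following properties.
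\begin{enumerate}
\item $X$ is a $\QQ$-Fano threefold of Fano index one, with the cyclic quotient singularities listed in Table 2.
\item $X$ and $X_f$ have the same anticanonical Hilbert series, so $X$ has the prescribed GRDB-codimension. Moreover, $X$ has a $\QQ$-Gorenstein degeneration to $X_F$ for a polynomial $F$ mutation-equivalent to $f$.
\item The regularised quantum period of $X$ equals the classical period of $f$.
\end{enumerate}
The same holds for the family obtained by varying $g$ in a Zariski neighbourhood.
\end{thm}

The proof in \cite{H} applies Laurent inversion \cite{CKP} with shapes of dimension two and three. It yields 51 hypersurfaces, one intersection of two hypersurfaces (no.~49) and two Pfaffian varieties (nos.~36 and 40). Singularities are located by restricting the equations to the singular strata of each ambient space. For the complete intersections, ten terms of the two periods are compared by computer. For the Pfaffians the quantum period is not computed.

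The tools used here have known origins. Our ambient space is the one given by Laurent inversion for the shape $\PP^1$. Deformations of this kind were studied by Mavlyutov \cite{M}, following Altmann, and they include Ilten's pencil for a mutation \cite{I}, which Petracci \cite{P} wrote as a trinomial in Cox coordinates. Polyhedral tests for terminality in other settings appear in \cite{BHHN,HMW}. As in \cite{H}, the Gromov--Witten input is Wang's mirror theorem \cite{W}. We extract the period from it as in \cite{CCGK}, and the final constant-term identity is the usual one for Givental/Hori--Vafa mirrors. Our contribution is the reduction of all 54 classes to one equation, together with the criterion of Proposition~\ref{sing}.

\paragraph{Input of the proof.}
As in \cite{H}, the list of 54 period sequences is given data, and we do not repeat the database search behind it. Neither paper claims that a period sequence determines a unique family. We supply our own embeddings, and do not compare them with those of \cite{H} in every row.

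\paragraph{Sketch of the proof.}
\begin{enumerate}
\item Replace $f$ by a comb $F$ (Table 1). This preserves the period and the Hilbert series.
\item Deform $X_F$ to $\{uv=g\}$. Away from the curve $u=v=0$, the singularities are the cones over the non-vertical facets of the Newton polytope of $F$. On the curve they are read from $g$ (Table 2).
\item Terminality makes the mirror map trivial, and the quantum period is then $\operatorname{ct}(e^{\tau F})$.
\end{enumerate}

\section{Preliminaries}

We work over $\CC$. We use the standard facts that $\frac1r(1,-1,c)$ is terminal when $\gcd(c,r)=1$, and that each non-trivial element of its group has age greater than one. For a polytope $P$ we write $P^\vee=\{\xi:\langle\xi,P\rangle\ge-1\}$. If $P$ is a Fano polytope, the anticanonical ring of its toric variety is the semigroup ring with a basis in degree $k$ indexed by the lattice points of $kP^\vee$.

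\subsection{Mutations and combs}

Grade Laurent polynomials in $a,b,t$ by a primitive vector $e\in\ZZ^3$, and let $\phi\neq0$ be a Laurent polynomial of degree zero. If $F'=F(a\phi^{e_1},b\phi^{e_2},t\phi^{e_3})$ is again a Laurent polynomial, it is called a \emph{mutation} of $F$. The next lemma is from \cite{ACGK}.

\begin{lem}\label{mut}
Let $P,P'$ be the Newton polytopes of $F,F'$. For all $k\geq1$ we have $\operatorname{ct}(F^k)=\operatorname{ct}(F'^k)$, and $kP^\vee$ and $kP'^\vee$ contain equally many lattice points.
\end{lem}

\begin{proof}
The substitution multiplies the part of degree $i$ by $\phi^i$, so it fixes the degree zero part of $F^k$. For $\xi\in\ZZ^3$ let $\nu_\xi$ be the valuation that takes the minimum of $\xi$ on the Newton polytope. Decomposing by degree gives $\nu_\xi(F')=\nu_{\xi'}(F)$, where $\xi'=\xi+\nu_\xi(\phi)e$. Since $\nu_\xi(\phi)$ depends only on $\xi$ modulo $e$, the map $\xi\mapsto\xi'$ is a bijection of $\ZZ^3$. Finally, $\xi\in kP^\vee$ means $\nu_\xi(F)\ge-k$.
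\end{proof}

\begin{dfn}
Put $h=1+t$. A \emph{comb} is a Laurent polynomial without constant term, written as
\[
F=\sum_{j=1}^m a^{n_{j1}}b^{n_{j2}}\,t^{l_j}h^{d_j},
\]
where the vectors $n_j=(n_{j1},n_{j2})$ are distinct and generate $\ZZ^2$, the $d_j\ge0$ are not all zero, and the Newton polytope $P$ has the origin in its interior.
\end{dfn}

Thus $P$ is the convex hull of $m$ vertical segments, with ends
\[
p_j=(n_j,l_j),\qquad q_j=(n_j,l_j+d_j).
\]
It projects onto the polygon $\bar P=\operatorname{conv}(n_1,\dots,n_m)$. A non-vertical facet of $P$ is either a \emph{lower} facet, with vertices among the $p_j$, or an \emph{upper} facet, with vertices among the $q_j$.

\subsection{Weight matrices and hypersurfaces}

Given a comb, let the torus $\GG=\{\lambda\in(\CC^\times)^m:\prod\lambda_j^{n_j}=1\}$, of dimension $m-2$, act on $\CC^{m+2}$ by
\[
w_j\mapsto\lambda_jw_j,\qquad u\mapsto u\prod\lambda_j^{-l_j},\qquad v\mapsto v\prod\lambda_j^{l_j+d_j}.
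\]
The cocharacters of $\GG$ are the integer relations $\sum k_jn_j=0$. As $(k_j)$ runs over a basis of these relations, the rows of the weight matrix are
\begin{equation}\label{weights}
\Big(k_1,\ \dots,\ k_m,\ -\sum k_jl_j,\ \sum k_j(l_j+d_j)\Big).
\end{equation}
Let $\omega$ be the weight of $w_1\cdots w_m$ and $L$ the weight of $uv$. Let $g\neq0$ be a polynomial of weight $L$ in the $w_j$. This means that each of its exponent vectors has the form
\begin{equation}\label{exps}
\big(d_j+\langle\mu,n_j\rangle\big)_{j=1}^m,\qquad \mu\in\ZZ^2.
\end{equation}
The hypersurface $V=\{uv=g\}\subset\CC^{m+2}$ is irreducible. It is normal, because it is smooth off the codimension two subset $u=v=g=0$. Let $U\subset V$ be the $\omega$-semistable locus, and set
\[
R=\bigoplus_{k\ge0}\CC[V]_{k\omega},\qquad
X=\operatorname{Proj}R=U/\!\!/\GG\ \subset\ Y=\CC^{m+2}/\!\!/_\omega\GG .
\]

\begin{lem}\label{basis}
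The toric variety $Y$ is projective. The space $R_k$ has a monomial basis, independent of $g$, indexed by the lattice points $\xi=(\mu,s)$ of $kP^\vee$:
\[
u^{s}\prod w_j^{k+\langle\xi,p_j\rangle}\quad(s\ge0),\qquad
v^{-s}\prod w_j^{k+\langle\xi,q_j\rangle}\quad(s\le0).
\]
If $g=\prod w_j^{d_j}$, then $R$ is the semigroup ring of these points, and $X=X_F$.
\end{lem}

\begin{proof}
A monomial $u^\alpha v^\gamma\prod w_j^{e_j}$ has weight $k\omega$ exactly when, for a unique lattice point $\xi=(\mu,\alpha-\gamma)$,
\[
e_j=k+\langle\xi,p_j\rangle-\gamma d_j=k+\langle\xi,q_j\rangle-\alpha d_j\quad\text{for all }j.
\]
For $k=0$ this forces $\xi=0$ and then $\alpha=\gamma=0$. So there are no non-constant invariants, and $Y$ is projective. The monomials with $\alpha\gamma=0$ form a basis of $\CC[V]$. For them $e_j=k+\min(\langle\xi,p_j\rangle,\langle\xi,q_j\rangle)$, and the conditions $e_j\ge0$ say that $\xi\in kP^\vee$. The pair $(\xi,k)$ is additive under multiplication, and it is unchanged when a factor $uv$ is replaced by $\prod w_j^{d_j}$. This gives the last assertion.
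\end{proof}

\subsection{Singularities}

The \emph{degree of a monomial on an edge} of $\bar P$ is its total degree in those $w_j$ for which $n_j$ lies on the edge. We impose three conditions.
\begin{itemize}
\item[(A)] Each non-vertical facet of $P$ is a triangle whose vertices are the primitive generators of a terminal cone.
\item[(B)] Each edge of $\bar P$ contains two or three of the $n_j$. If it contains two, some monomial of $g$ has degree at most one on it. If it contains three, some monomial of $g$ has degree zero on it, and the three corresponding $p_j$ form a basis of $\ZZ^3$.
\item[(C)] The exponent vectors of $g$ are affinely independent. If $n_j\in\partial\bar P$ and $w_j$ divides $g$, then $n_j$ is primitive and exactly one monomial of $g$ has degree one in $w_j$.
\end{itemize}
For a point of $V$ write $J=\{j:w_j=0\}$.

\begin{pro}\label{sing}
Assume \textup{(A)--(C)}. Then $U$ is smooth and its stabilisers are finite. They are trivial except possibly over the following distinct points of the threefold $X$.
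\begin{enumerate}
\item[(i)] One point for each non-vertical facet. Its singularity is that of the cone over the facet.
\item[(ii)] For each non-primitive $n_j\in\partial\bar P$, the points with $u=v=g=0$ and $J=\{j\}$.
\item[(iii)] For each edge $[n_i,n_j]$ on which no monomial of $g$ has degree zero, the point with $u=v=0$ and $J=\{i,j\}$. Here we order $i,j$ so that a monomial of degree one on the edge contains $w_i$.
\end{enumerate}
In cases \textup{(ii)} and \textup{(iii)} the functions $w_j,u,v$ are orbifold coordinates. The stabiliser consists of the $\alpha\in(\QQ/\ZZ)^J$ with $\sum_{k\in J}\alpha_kn_k\in\ZZ^2$, and it acts with weights
\begin{equation}\label{type}
\Big(\alpha_j,\ -\sum_{k\in J}\alpha_kl_k,\ \sum_{k\in J}\alpha_k(l_k+d_k)\Big).
\end{equation}
If each non-trivial one among these actions is of type $\frac1r(1,-1,c)$ with $\gcd(c,r)=1$, then $X$ is a $\QQ$-Fano threefold with orbifold $[U/\GG]$, anticanonical class $\omega$ and anticanonical ring $R$.
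\end{pro}

\begin{proof}
A point is semistable when some basis monomial of Lemma~\ref{basis} with $k>0$ does not vanish there. According to the sign of $s$, this says that one of the following holds:
\begin{itemize}
\item[(a)] $u\ne0$, and the $p_j$ with $j\in J$ lie on one lower facet;
\item[(b)] $v\ne0$, and the $q_j$ with $j\in J$ lie on one upper facet;
\item[(c)] the $n_j$ with $j\in J$ lie on one edge of $\bar P$.
\end{itemize}

Suppose that $u\neq0$ and that (a) or (c) holds. Then $v=g/u$, so $V$ is smooth with coordinates $u,w$. The stabiliser is $\{\lambda\in(\CC^\times)^J:\prod\lambda_j^{p_j}=1\}$, which is trivial if these $p_j$ are part of a lattice basis. By (A), any two vertices of a lower facet are part of a basis. This also covers an edge of $\bar P$ with two points, since such an edge is the projection of an edge of a lower facet. An edge with three points is covered by (B). A facet as in (A) has no lattice points besides its vertices, so the only case left is that $J$ is the vertex set of a lower facet. These points form one orbit, and the $w_j$ with $j\in J$ are coordinates on a slice. The quotient of the slice by the stabiliser is the affine toric variety of the cone over the facet.

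The case where $v\ne0$ and (b) or (c) holds is symmetric, given one observation. If a monomial of $g$ omits certain variables $w_j$, then by \eqref{exps} $d_j$ is a linear function of $n_j$ for those $j$. So an integral shear fixing the vertical axis takes those $p_j$ to the $q_j$. In particular, the three $q_j$ in (B) also form a basis. The observation also shows that a lower and an upper facet cannot give the same orbit. On such an orbit $g=uv\neq0$, so the two planes would differ by such a shear, whereas one passes below the origin and the other above it.

It remains to treat $u=v=g=0$, where (c) holds. A non-zero polynomial with affinely independent exponents has no singular zero in a torus. This settles $J=\varnothing$. For $J=\{j\}$ with $w_j\nmid g$, apply the same fact to $g|_{w_j=0}$: it shows that $V$ is smooth and that $w_j,u,v$ are coordinates on a slice. The stabiliser is trivial if $n_j$ is primitive. For $J=\{j\}$ with $w_j\mid g$, condition (C) gives $\partial g/\partial w_j\ne0$ and a trivial stabiliser.

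Now let $|J|\ge2$. Two points on an edge of $\bar P$ are linearly independent, so by \eqref{exps} a monomial of $g$ is determined by its exponents at any two indices in $J$. A monomial of degree zero on the edge would therefore be the only one not vanishing at our point, which contradicts $g=0$. By (B) we are in case (iii). The same uniqueness gives $\partial g/\partial w_i\neq0$, so $V$ is smooth and $w_j,u,v$ are coordinates on a slice. Formula \eqref{type} restates the definition of the action.

All stabilisers are finite, so $X$ is a geometric quotient of dimension three with the stated quotient singularities. Under the last hypothesis they are terminal, and $U\to X$ is a principal bundle away from finitely many points. The form $u^{-1}du\wedge dw_1\wedge\dots\wedge dw_m$ is the Poincar\'e residue on $V$, so it extends to a nowhere vanishing form on $U$. Its weight is $\omega$, so $-K_X=\omega$, which is ample. A section of $-kK_X$ is a function of weight $k\omega$ on $U$. Some power of it lies in $R$, so it lies in $R_k$ by normality of $V$.
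\end{proof}

\subsection{Quantum periods}

The quantum period $G_X(\tau)=\sum c_k\tau^k$ of a Fano orbifold is the coefficient of the unit class in its $J$-function at the origin, after setting $\hbar=1$ and $Q^\beta=\tau^{-K_X\cdot\beta}$. Its regularisation is $\sum k!\,c_k\tau^k$. We use the following case of Wang's theorem.

\begin{thm}[{\cite[Theorem 1.1]{W}}]\label{wang}
Let a torus $\GG$ act on $\CC^N$ with weights $D_i$. Choose a stability condition with no strictly semistable points and with proper quotient. Let $U$ be the stable locus of an irreducible hypersurface of weight $L$, and assume that $U$ is smooth. For a rational cocharacter $\beta$, let $Z_\beta\subset\CC^N$ be spanned by the coordinate axes with $D_i\cdot\beta\in\ZZ_{\ge0}$. Put
\[
I=\sum_{\beta:\,Z_\beta\cap U\neq\varnothing}Q^\beta\,\frac{\Gamma_\beta(L)}{\prod_i\Gamma_\beta(D_i)}\,[Z_\beta],
\qquad
\Gamma_\beta(D)=\frac{\prod_{0<\nu\le D\cdot\beta}(D+\nu\hbar)}{\prod_{D\cdot\beta<\nu<0}(D+\nu\hbar)},
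\]
where $\nu$ runs over $D\cdot\beta+\ZZ$. Here $[Z_\beta]$ is the class, in the sector of $[U/\GG]$ indexed by $e^{-2\pi i\beta}$, of the quotient of the stable part of $Z_\beta$, cut by the localised Euler class of the equation when $L\cdot\beta\in\ZZ_{\ge0}$. If $I=1+O(\hbar^{-2})$, then $I$ is the $J$-function of $[U/\GG]$ at the origin.
\end{thm}

\begin{pro}\label{period}
Under all the hypotheses of Proposition~\ref{sing}, we have $G_X(\tau)=\operatorname{ct}(e^{\tau F})$.
\end{pro}

\begin{proof}
Every point of $U$ is $\omega$-stable. A small generic perturbation of $\omega$ therefore leaves $U$ unchanged, and Theorem~\ref{wang} applies.

We first find the unit component of $I$. A non-integral $\beta$ contributes to a twisted sector. If $\beta$ is integral and some $D_i\cdot\beta<0$, then $[Z_\beta]$ is supported on a proper closed subset of $X$. In neither case is there a unit component. For the other $\beta$ we have $[Z_\beta]=1$, and the unit component is $Q^\beta\hbar^{-\omega\cdot\beta}(L\cdot\beta)!/\prod(D_i\cdot\beta)!$. By \eqref{weights}, the unit component of $I$ thus specialises to
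\[
\sum_{\substack{k\in\ZZ_{\ge0}^m\\ \sum k_jn_j=0}}
\frac{\tau^{k_1+\dots+k_m}}{k_1!\cdots k_m!}\binom{\sum k_jd_j}{-\sum k_jl_j}.
\]
The binomial coefficient is the constant term of $t^{\sum k_jl_j}(1+t)^{\sum k_jd_j}$, so this sum is $\operatorname{ct}(e^{\tau F})$.

It remains to show that $I=1+O(\hbar^{-2})$. Give $\hbar$ degree one, and give each class its complex degree plus the age of its sector. The sector of $\beta$ has age $\sum\{-D_i\cdot\beta\}-\{-L\cdot\beta\}$, where braces denote fractional parts. Adding up linear factors, codimension and age, we find that the $i$th coordinate contributes $-D_i\cdot\beta$ to the degree of the coefficient of $Q^\beta$, and that the equation contributes $L\cdot\beta$. A class $\gamma$ in this coefficient therefore comes with the power $\hbar^{-\deg\gamma-\omega\cdot\beta}$.

For $\beta\ne0$ we have $\omega\cdot\beta>0$, by the Hilbert--Mumford criterion at a point of $Z_\beta\cap U$. Since $X$ is terminal, twisted classes have degree greater than one. So a power $\hbar^{-1}$ or higher can only accompany the unit class, and only when $\omega\cdot\beta=1$. Such a term would contribute positively to $\operatorname{ct}(F)$, which is zero.
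\end{proof}

\section{The 54 families in high codimension}

\subsection{How to read and check the tables}\label{read}

\paragraph{Table 1} gives a comb $F$ and a substitution for $(a,b,t)$ that turns $F$ into the polynomial $f(x,y,z)$ of \cite{H}, as one checks by expanding. The terms of $F$ are numbered from left to right. In 32 rows the substitution is a unimodular monomial change of variables. In 21 rows it is one mutation followed by such a change. The factor is then displayed in terms of $a,b,t$, and is unchanged by the mutation. Row 44 uses two mutations: first $\phi=1+a$ with $e=(0,0,-1)$, and then $\phi=1+t$ with $e=(2,1,0)$.

\paragraph{Table 2} records the data of Proposition~\ref{sing}.

\emph{Facets.} The triple $ijk$ denotes the triangle $p_ip_jp_k$ in the column of lower facets, and $q_iq_jq_k$ in the column of upper facets. To confirm a list, one checks that its triangles tile $\bar P$, and that the remaining $p_j$ lie strictly above the plane of each one (for upper facets, the remaining $q_j$ lie strictly below). The subscripts have the following meaning, with $q$ in place of $p$ for upper facets:
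\[
\begin{array}{c|c|c|c}
\text{symbol}&|\det|&\text{congruence}&\text{cone}\\\hline
ijk&1&&\text{smooth}\\
ijk_r&r&p_i+p_j-p_k\in r\ZZ^3&\frac1r(1,1,r-1)\\
ijk_{5'}&5&p_i+2p_j+3p_k\in5\ZZ^3&\frac15(1,2,3)
\end{array}
\]
These cones are terminal, so (A) holds.

\emph{Boundary and equation.} The next column lists the $n_j$ on $\partial\bar P$ in cyclic order. A point in the interior of an edge is put in parentheses. This happens in rows 10, 19, 20, 36, 43, 45 and 47, and each time the three $p_j$ over that edge have determinant $\pm1$. The polynomial $g$ is given by its exponent vectors, which have the form \eqref{exps}; for example, $2000+0011$ stands for $w_1^2+w_3w_4$. Conditions (B) and (C) are read from these two columns. The second sentence of (C) is needed only in row 42, for $w_3$.

\emph{Points with $u=v=0$.} The last column lists the points of types (ii) and (iii) with non-trivial stabiliser, labelled $j$ and $ij$, together with the weights \eqref{type}. In type (iii) the stabiliser has order $|\det(n_i,n_j)|$. In type (ii) there is no point if $g|_{w_j=0}$ is a monomial. There are $\ell$ points if it is a binomial whose exponent vectors differ by $\ell$ times a primitive vector. The latter happens only in row 3, with $\ell=1$, and in row 38, with $\ell=2$.

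The basket of $X$ consists of the subscripted facets and the entries of the last column.

\begin{proof}[Proof of Theorem~\ref{main}]
Each row satisfies (A)--(C), and each entry of the last column of Table 2 is terminal. So $X$ is $\QQ$-Fano with the stated basket, by Proposition~\ref{sing}. Its anticanonical Hilbert series is that of $X_f$, by Lemmas~\ref{basis} and~\ref{mut}. Its regularised quantum period is the classical period of $f$, by Proposition~\ref{period} and Lemma~\ref{mut}.

Suppose that $-K_X=rA$ in the class group. Then $A$ is a line bundle on the orbifold, and it has integer degree on every twisted stable map whose markings are untwisted. So $r$ divides every $k$ with $\operatorname{ct}(f^k)\ne0$. In each of the 54 period sequences the indices $k\le9$ of the non-zero terms have greatest common divisor one. Hence $r=1$.

Now let $g$ vary in the vector space of polynomials of weight $L$ in the $w_j$. By Lemma~\ref{basis} this gives a flat projective family in $Y$. Let $B$ be the set of $g$ for which $U$ is smooth with finite stabilisers. It is open, because the locus where these conditions fail is closed and invariant, and the quotient is proper over the base. Over the connected set $B$ the orbifolds $[U/\GG]$, and hence their inertia stacks, form smooth proper families. So all these fibres are $\QQ$-Fano, with the same basket, Hilbert series and quantum period.

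The fibre at $g=\prod w_j^{d_j}$ is $X_F$. The polytope $P$ is Fano by (A), since every vertex lies on a non-vertical facet. Thus, for sufficiently divisible $r$, the line bundle $r\omega$ on $Y$ restricts to $-rK$ on $X_F$ and on every fibre over $B$. Join a point of $B$ to $\prod w_j^{d_j}$ by a line, and remove the finitely many other points of the line outside $B$. This gives the $\QQ$-Gorenstein degeneration.
\end{proof}

\subsection{Two worked rows}

\subsubsection{A hypersurface: no.~3}

This is the family Q38989, the first example worked out in \cite{H}. Here
\[
F=a+bh+\frac{h^2}{a^4b^2t}+\frac{h^3}{a^5b^3t^2}.
\]
The $n_j$ are $(1,0)$, $(0,1)$, $(-4,-2)$, $(-5,-3)$, with lower heights $0,0,-1,-2$ and upper heights $0,1,1,1$. The affine relation $n_1+9n_3=3n_2+7n_4$ shows that $\bar P$ is the quadrilateral $1234$. The two sides of this relation take the values $-9>-14$ on the lower heights and $9<10$ on the upper heights. So both triangulations use the diagonal $24$. The determinants of $124$ and $234$ are $2,3$ below and $4,1$ above, up to sign.

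Take $g=w_2^2+w_1w_4$. The only edge without a monomial of degree zero is $12$, and $\det(n_1,n_2)=1$. The only non-primitive vector is $n_3$, which gives one point $\frac12(1,1,1)$. The basket is therefore $2\times\frac12(1,1,1)$, $\frac13(1,1,2)$, $\frac14(1,1,3)$.

\subsubsection{Replacing a Pfaffian: no.~40}

Here
\[
F=b+ab+\frac{at}{b}+\frac{h^2}{a^2b^2t}+\frac{h}{ab^2},
\]
and the substitution $(a,b,t)=(z/y,\ x/(1+a),\ xy^2/z)$ gives
\[
f=x+y+z+\frac{(1+z/y)^2(1+xy^2/z)(1+xy+xy^2/z)}{x^3z}.
\]
The $n_j$ are $(0,1)$, $(1,1)$, $(1,-1)$, $(-2,-2)$, $(-1,-2)$, and they form the pentagon $12354$. In coordinates $s_1,s_2$ on the plane, the lower facets $124$, $234$, $345$ lie on the graphs of
\[
(s_2-1)/3,\qquad (5s_1-3s_2-2)/6,\qquad s_1-s_2-1,
\]
and the upper facets $123$, $134$, $345$ lie on the graphs of $(1-s_2)/2$, $(s_1-3s_2+3)/7$ and $1$. The determinants are $1,2,1$ and $1,3,1$, up to sign.

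Take $g=w_2w_3+w_4^2w_5$. The vector $n_4$ is not primitive, but $g|_{w_4=0}$ is a monomial. The only edge without a monomial of degree zero is $35$. There $n_3+n_5=(0,-3)$, and \eqref{type} gives $\frac13(1,2,2)$. So $X$ has basket $\frac12(1,1,1)$, $2\times\frac13(1,1,2)$. By \eqref{weights} its weight matrix is
\[
\begin{array}{ccccccc|c}
w_1&w_2&w_3&w_4&w_5&u&v&L\\\hline
2&-1&1&0&0&-1&1&0\\
0&2&0&1&0&1&1&2\\
1&1&0&0&1&0&1&1
\end{array}
\]
and its regularised quantum period begins $1+12\tau^3+60\tau^5+540\tau^6$.

\begin{rem}
Our baskets agree with those printed in \cite{H}, except in rows 13, 30, 31, 33 and 34. There we find $\frac15(1,2,3)$ in place of $\frac15(1,1,4)$. These entries appear to be misprints. For example, the ambient space printed for no.~30 has weights $(1,0)$, $(0,1)$, $(2,-1)$, $(-1,3)$, $(1,1)$, $(1,-1)$, and $L=(2,0)$. The chart $x_3x_4\ne0$ is $\frac15(3,1,4,2)$, and the equation eliminates $x_2$. This leaves $\frac15(3,4,2)\cong\frac15(1,2,3)$.
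\end{rem}

\small
\renewcommand{\arraystretch}{1.15}
\begin{longtable}{r|l|l}
\caption{The combs, with $h=1+t$.}\\
No.&$F(a,b,t)$&Values of $a,\ b,\ t$ giving $f$\\\hline
\endfirsthead
No.&$F(a,b,t)$&Values of $a,\ b,\ t$ giving $f$\\\hline
\endhead
1&$a^2/t+ab+bh+th/(a^3b^2)$&$xy^2z,\ y/(a+h),\ xy^4z^2$\\
2&$ah+b+h/b+h^3/(a^3b^5t^2)$&$x,\ y,\ z/x$\\
3&$a+bh+h^2/(a^4b^2t)+h^3/(a^5b^3t^2)$&$x,\ z,\ y/z$\\
4&$ab+bh+ah/t+h/(a^3b^2t^2)$&$z,\ x/(a+h),\ z/y$\\
5&$a+t/a+t/b^2+abh^2/t^2$&$y,\ yz,\ xy^2z^2$\\
6&$a+1/a+t/b^2+abh^2/t$&$y,\ z,\ xz^2$\\
7&$a+b+h^2/(ab)+h^2/(ab^2t)$&$x,\ y,\ xy^2z$\\
8&$t+ah+bh+h/(a^2b^3t)$&$y,\ z,\ 1/(xy^2z^3)$\\\hline
9&$a+1/a+at/b^2+b^2h^2/t+b^3h^3/t^2$&$y,\ yz,\ xyz^2$\\
10&$a+1/a+t/b^3+bh/a+b^2h^2/(at)$&$y,\ yz,\ xy^3z^3$\\
11&$t/b^3+t/(ab^3)+ab^4h/t+ab^5h^2/t^2$&$xy^2z,\ 1/(yz),\ x/(z^2(1+a))$\\
12&$ah+b+1/(a^2t)+h/(a^5b^2t^3)$&$x,\ y,\ z/x$\\
13&$ah+ab^3th+b+1/a+1/(a^2bt)$&$x,\ y,\ z/x$\\
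14&$ah+at^2h/b^3+b+t/b+b^4/(a^2t^3)$&$x,\ y,\ y^2/(xz)$\\
15&$a+1/a+b+b^2/t+ah^2/b$&$y,\ x,\ x^2/z$\\
16&$a+h/a+t/b^2+bh^2/(at)$&$x,\ xz,\ x^2yz^2$\\
17&$ah+bh/(at)+t/b+t/b^2$&$x,\ z,\ yz^2$\\
18&$t+bh+h/(ab)+a+ab^2/t$&$x,\ y,\ xy^2/z$\\
19&$ah+abh+h/b+ah/(bt)+1/a$&$xz^2/y,\ z/y,\ xz/y$\\\hline
20&$a+1/a+1/(b^2t)+bh/a+b^2th^2/a$&$y,\ yz,\ 1/(xy^2z^2)$\\
21&$ah+bh+ab^2th+1/(a^3bt^2)$&$y/\phi,\ xy^3z^2/\phi,\ \phi^2/(xy^3z)$;\quad $\phi=1+b/a+b^2t$\\
22&$a+t/b^2+bh/(at)+b^2h^2/(at)$&$y,\ yz,\ xy^2z^2$\\
23&$a/(b^2t)+a^2/(b^2t)+b+b^3th^2/a^2$&$x^3y^3z,\ y(1+a),\ x^2yz/(1+a)$\\
24&$bh+abh+ab^3h/t+1/(ab^2t)$&$xz^3/y^3,\ y/z,\ 1/(xz(1+a))$\\
25&$ah^2+ah/b+h/(bt)+b^2t/a$&$y,\ z,\ xz/y$\\
26&$h/a+bh/a+ah/t+t/(a^2b)$&$x,\ z,\ x^2yz$\\
27&$a+b+h/b+h^2/(abt^2)$&$x,\ y,\ yz$\\
28&$t+ah+bh/t+h/(a^2b)$&$x,\ y,\ x^2yz$\\\hline
29&$ah+b+h/(ab^2t)+h^3/(a^3b^3t^2)$&$x,\ z,\ y/x$\\
30&$ab+bh+a/(bt)+th/(a^3b^2)$&$yz,\ y/(a+h),\ yz^2/x$\\
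31&$b^3t/a+b^3t+a/b^3+ah^2/(b^4t^2)$&$x^3yz^3,\ xz,\ xy/(1+a)$\\
32&$a/b+b/a+h^2/(bt^2)+b^6t^4/a^3$&$y/(xz^2),\ (1+a)/x,\ 1/(z(1+a))$\\
33&$b^3t/a^2+b^3t/a+b^2/a+a/(b^3t)+ah^2/(bt^2)$&$1/(xy^2z^2),\ 1/(yz),\ z/(x(1+a))$\\
34&$bh^2/t^2+1/t+t/(a^2b^3)+t/(ab^3)+a^2b^3/t$&$1/(xy^3z),\ y,\ 1/(x^2y^3z(1+a))$\\
35&$b+b^2t+ab^2t+1/(ab^2t)+h^2/(ab^4t^2)$&$1/(yz),\ x,\ z/(x^2(1+a))$\\
36&$b+1/b+abt+a^2bt+h/(at^2)+h^2/(a^2t^3)$&$yz,\ x,\ 1/(xz(1+a))$\\
37&$ab+1/(ab)+a^2t+bh+h/(a^2bt)$&$1/(yz),\ y/(a+h),\ xy^2z^2$\\
38&$bh/t+ah/b+a^2h/b+1/(a^2t)$&$1/(xyz),\ x,\ x^2yz^2/(1+a)$\\
39&$a+bh/t+t/(ab^2)+h^2/(a^2t)$&$y,\ z,\ xyz^2$\\
40&$b+ab+at/b+h^2/(a^2b^2t)+h/(ab^2)$&$z/y,\ x/(1+a),\ xy^2/z$\\
41&$b+1/b+bt/a^2+ah/b+ah/t$&$y,\ x/(1+t/a^2),\ xy^2z$\\
42&$ah+ab^2th+bh^2+1/(abt^2)$&$x,\ z,\ y/x$\\
43&$a/(b^2t)+a^2/(b^2t)+b+b^3th^2/a^2+b^2th/a$&$x^2y^2z,\ y(1+a),\ xz/(1+a)$\\
44&$b+a/b+b^2t+b^2t/a+h^2/(at^2)$&$x^2yz^2\phi^2,\ x^2yz\phi,\ 1/(xyz(1+a))$;\quad $\phi=1+1/(xyz)$\\
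45&$a+h/a+bth/a+h/(ab)+bh/t$&$x,\ y,\ xyz$\\
46&$a^2bh+ah/t+bh/t+t+t/(ab)$&$x,\ z,\ y$\\
47&$a+1/a+b+ab^2/t+h^2/(ab)$&$z,\ x,\ x^2z/y$\\
48&$a/b+b/a+h/(bt)+1/t+abh^2/t$&$yz,\ (1+a)/x,\ x/(y(1+a))$\\
49&$ab+bh+ah/t+1/(abt)+h/(a^2bt)$&$z,\ x/(a+h),\ z/y$\\
50&$ah+b+t/b+h^2/(abt)$&$y,\ z,\ x/y$\\
51&$ah+b+1/b+h^2/(abt)$&$x,\ z,\ y/x$\\
52&$ah+b+t+h/(abt^2)$&$z,\ y,\ x/(1+a)$\\
53&$ah/t+h/a+ah/b+b$&$x,\ z,\ xy$\\
54&$ah/b+ah/t+bh+t+1/a$&$x,\ z,\ y$\\\hline
\end{longtable}

\setlength{\tabcolsep}{4pt}
\begin{longtable}{r|l|l|l|l|l}
\caption{Equations and singularities. The four blocks have GRDB-codimension 23, 22, 21 and 20.}\\
No.&Lower facets&Upper facets&$\partial\bar P$&$g$&Points with $u=v=0$\\\hline
\endfirsthead
No.&Lower facets&Upper facets&$\partial\bar P$&$g$&Points with $u=v=0$\\\hline
\endhead
1&$123,134$&$123,314_{5'}$&1234&2000+0011&$41:\frac14(1,3,3)$\\
2&$124_2$&$123,134,243_3$&124&0101+2010&$41:\frac15(1,4,3)$\\
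3&$124_2,342_3$&$142_4,234$&1234&0200+1001&$3:\frac12(1,1,1)$\\
4&$123,423_{5'}$&$123,234$&1243&0020+1300&\\
5&$134_3,234$&$134,243_3$&1324&0002+0040&\\
6&$134,234$&$134_3,243_3$&1324&0002+0040&\\
7&$124,234$&$123_2,341_3$&1234&2000+0110&\\
8&$234$&$123,134_2,142_3$&234&0300+0020+0006&\\\hline
9&$135,235$&$153_5,234_4,245,345$&1325&00200+00023&\\
10&$135,235$&$153_5,234_4,345$&132(4)5&00300+00012&\\
11&$124,134_2$&$134,241_5$&1243&3000+0101&$21:\frac13(1,2,1)$\\
12&$124_3,234$&$124_3,234$&1234&1001+0320&$43:\frac14(1,3,3)$\\
13&$123,135,235$&$124_3,145,245$&125&11000+00012&$25:\frac15(1,4,3)$\\
14&$125,245$&$123_2,135,235_3,245$&1245&11000+00002&$15:\frac14(1,3,3)$\\
15&$145,245$&$145_3,234,235_2,345$&1425&00002+00240&\\
16&$134,234$&$143_3,234$&1324&1001+0140&$13:\frac12(1,1,1)$\\
17&$124$&$123_2,134,234$&124&1100+0024&$14$ and $24:\frac12(1,1,1)$\\
18&$235,345$&$123,124,134,254_3$&2345&01100+00020&\\
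19&$245,345$&$123,134_2,235_2$&2(1)435&00101+12000&\\\hline
20&$134,145,234$&$153_4,235_4$&132(4)5&00200+00012&\\
21&$123,124_2,234$&$123,124_2,234$&134&1110+0103&$34:\frac15(1,4,4)$\\
22&$123,134$&$142_4,234_3$&1234&0200+1001&$12:\frac12(1,1,1)$\\
23&$123,134$&$142_3,234_4$&1234&0002+1200&\\
24&$134_2,234_3$&$124,132_3$&1324&0200+1001&\\
25&$123,134$&$123,143_3$&1234&0020+3101&\\
26&$123,124,134$&$123,124,134$&234&1110+2004&$24:\frac13(1,2,2)$\\
27&$124_2,134_2$&$123,234$&1243&1100+0012&\\
28&$234$&$123,124,134_2$&234&0200+0040+0004&\\\hline
29&$124_2,134$&$124_4,341_5$&1243&2000+0103&\\
30&$123,234_2$&$123,243_4$&1243&0020+0101&$43:\frac15(1,4,3)$\\
31&$124_2,234_{5'}$&$142_4,234$&1234&0002+0600&\\
32&$134_2,234_2$&$134_4,243_4$&1324&0020+0006&\\
33&$123_2,135,235_3,415_{5'}$&$125,145$&1254&00002+30100&\\
34&$124,125_2,254_3,314_{5'}$&$134,145$&1345&20000+00030&\\
35&$123,124,135,145$&$245_4,352_4$&2354&00002+12000&\\
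36&$164_4,245_3,256,456$&$136,234,236$&1(3)426&000012+001200&\\
37&$135,145,235$&$134_3,235,453_4$&14523&00011+00200&\\
38&$134_4,234$&$123,124$&1324&2000+0102+0220&$4:2\times\frac12(1,1,1)$\\
39&$124,134_2$&$124,134_2$&1243&1010+0102&$34:\frac14(1,3,3)$\\
40&$124,234_2,345$&$123,143_3,345$&12354&01100+00021&$35:\frac13(1,2,2)$\\
41&$135,235,245$&$134_3,145,243_3$&13245&00011+00200&\\
42&$124_3,234$&$134,231_3$&1234&2010+0021&\\
43&$123,134$&$142_3,235_3,245$&123(5)4&12000+00021&\\
44&$123,125_2,135,345_4$&$234,245$&2345&00002+11200&\\
45&$145,235_2,245$&$135_2,341_3$&153(2)4&10001+01020&\\
46&$123_3,235$&$125_2,134_2,145,345$&1352&01001+00200&\\
47&$145,245$&$145_3,235_2,345$&14(3)25&00002+00240&\\
48&$135_3,234,245_2,345$&$135,235$&1523&00200+00004&\\
49&$123,253_3,345$&$123,235,345$&12543&00200+02002&\\
50&$124,134_2$&$124_2,134$&1243&3000+0003&\\
51&$124,134$&$124_2,134_2$&1243&3000+0003&\\
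52&$124_2$&$123,134,234$&124&1001+0200&\\
53&$123,124$&$134,234_2$&1324&0200+2011&\\
54&$125,235$&$123_2,134,145,345$&1235&00101+21000&\\\hline
\end{longtable}
\normalsize

\end{document}
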